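\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\sO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Yule approximation\\ for genetic hitchhiking under recurrent mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The fixation of a beneficial allele reshapes the genealogy at a linked neutral locus. For an allele of selection strength $\alpha$ that arises by recurrent mutation, \citet{HP} proved that a marked Yule process with immigration describes the ancestral partition of a sample, up to an error of order $(\log\alpha)^{-2}$ in total variation. We give a short, self-contained proof of their full theorem. We multiply the sampling probabilities by Poisson weights and apply It\^o's formula. This yields an exact recursion, which differs from the backward recursion of the Yule process by small explicit terms. The proof needs no branching process approximation, no conditioned or time-reversed diffusion, and no variance bound for the fixation time.
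\end{abstract}

{\small
\noindent\emph{AMS subject classification.} 92D15 (Primary), 60J60, 60J85, 60K37 (Secondary).

\noindent\emph{Keywords and phrases.} Soft selective sweep, structured coalescent, Yule process, intertwining.
}

\section{Introduction}

When a beneficial allele spreads through a population, it carries linked neutral variants along. This effect is called \emph{genetic hitchhiking} \citep{MSH}. It is usually studied by following a sample backward in time through two subpopulations, the carriers of the beneficial allele and the carriers of the wild-type. The result is a structured coalescent in the random background of the frequency path \citep{KHL,BES}.

Under strong selection this coalescent has a simple approximation. \citet{SD}, in the Moran model, and \citet{EPW}, in the diffusion limit, replaced it by a Yule tree whose branches carry recombination marks. \citet{PS} treated two neutral loci. If the beneficial allele arises recurrently, the sample may descend from several mutants, and one speaks of a \emph{soft sweep} \citep{PH}. The main theorem of \citet{HP} covers this case by adding immigration to the Yule process.

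The only proof of that theorem known to us is the original one, which follows \citet{EPW} and has two parts. The first part discards rare events. It uses the Green functions of the conditioned and the time-reversed diffusion, and several fourfold integrals, among them those for the variance of the fixation time. The second part produces the Yule process. The frequency path is time-changed to a Feller diffusion with immigration, the lines of infinite descent are identified through a limit of Galton--Watson processes, and the stopping rule and the marks of the resulting forest are then adjusted.

Here we replace both parts. The main estimate for the rare events comes from optional stopping for the function $\log(1/x)$. The Yule process comes from one application of It\^o's formula, which gives the exact recursion \eqref{eq:rec}. What remains is a comparison of two recursions on a finite set.

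Several ingredients are due to others. The intermediate coalescent $\eta$ of Step~2 is that of \citet{EPW} and \citet{HP}. The backward description of a sample from a Yule tree in Step~3 is classical; see \citet{STW} and \citet{PS}. Differential equations for sampling probabilities in a random background appear in \citet{BES}. Identity \eqref{eq:poisson} for the Poisson weights is an intertwining in the sense of \citet{RP}. It is the analytic form of the decomposition along immortal lines of \citet{EO}, and Poisson intertwinings of this kind are studied by \citet{MP} and \citet{FH}. Our contribution is to apply the identity to the frequency path and the sampling probabilities together, so that the genealogy of the whole population never has to be constructed.

Section~\ref{S:model} defines the model and Section~\ref{S:results} states the theorem. Section~\ref{S:key} contains three lemmata on the frequency path, and Section~\ref{S:proof} proves the theorem.

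\section{The model}\label{S:model}

The parameters are the sample size $n$, the selection strength $\alpha$, the mutation rate $\theta>0$ and the recombination rate
\[
\rho=\varepsilon\alpha,\qquad \varepsilon:=\frac{\gamma}{\log\alpha},\qquad \gamma\ge0.
\]
We fix $K<\infty$ and assume $n,\gamma,\theta\le K$ throughout. Constants $C$, constants implied by $\sO(\cdot)$, and the meaning of ``$\alpha$ large'' depend on $K$ only.

\subsection{Time-forward process}

Let $B$ be the beneficial and $b$ the wild-type allele. The frequency $\mathcal X=(X_t)$ of $B$ solves
\begin{equation}\label{eq:sde}
dX=\big(\tfrac\theta2+\alpha X\big)(1-X)\,dt+\sqrt{X(1-X)}\,dW,\qquad X_0=0,
\end{equation}
and we put $X_t=0$ for $t<0$. The generator of $\mathcal X$ is $(1-x)L$, where
\[
L:=\frac x2\,\frac{d^2}{dx^2}+\Big(\frac\theta2+\alpha x\Big)\frac d{dx}.
\]
We write $\PP_x,\EE_x$ if the diffusion starts in $x$, and omit the index for $x=0$. Set
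\[
T:=\inf\{t\ge 0:X_t=1\},\qquad T_0:=\sup\{t\le T:X_t=0\},\qquad \beta_0:=T-T_0 .
\]

We use two textbook formulas for one-dimensional diffusions (\citealp[Chapter~15]{KT}; \citealp[Chapter~4]{Ewens}). First, let $u(x)$ be the $\PP_x$-probability of reaching $1$ before $0$. For $\theta<1$,
\begin{equation}\label{eq:scale}
u(x)=\int_0^xy^{-\theta}e^{-2\alpha y}\,dy\Big/\int_0^1y^{-\theta}e^{-2\alpha y}\,dy .
\end{equation}
Second, for measurable $g\ge0$,
\begin{equation}\label{eq:green}
\EE\int_0^Tg(X_t)\,dt=\int_0^1G(x)g(x)\,dx,\qquad
G(x):=\frac2{x(1-x)}\int_x^1\Big(\frac xy\Big)^\theta e^{-2\alpha(y-x)}\,dy .
\end{equation}
In particular, $X_t>0$ for almost all $t\in[0,T]$. Also $\EE[T]<\infty$, because $G$ is integrable for $\theta>0$. The integral defining $G$ is at most $(1-x)\wedge\frac1{2\alpha}$, so
\begin{equation}\label{eq:G}
xG(x)\le2\wedge\frac1{\alpha(1-x)}\le\sqrt{\frac2{\alpha(1-x)}} .
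\end{equation}

\subsection{Genealogies}

Let $S_n$ be the finite set of pairs $s=(s^B,s^b)$ obtained by assigning each block of a partition of $\{1,\dots,n\}$ to one of the backgrounds $B$ and $b$. A block stands for an ancestral line at the neutral locus. We write $|s|$ for the number of blocks \emph{in $B$}, and $s_*$ for the state with $n$ singletons in $B$.

Given $\mathcal X$, the structured coalescent $\xi=(\xi_\beta)_{\beta\ge0}$ is a Markov chain on $S_n$ with $\xi_0=s_*$. Backward time $\beta$ corresponds to forward time $t=T-\beta$. The rates are given in the first row of Table~\ref{tab:rates}; we check in Step~1 that their singularities cause no difficulty. Unless we condition on $\mathcal X$ explicitly, all laws are averaged over $\mathcal X$. We write $\xi_{\ge\beta_0}:=(\xi_{\beta_0+r})_{r\ge0}$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|cccc|}\hline
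 & merger in $B$ & merger in $b$ & move $B\to b$ & move $b\to B$\\\hline
$\xi$ & $\frac1x$ & $\frac1{1-x}$ & $(1-x)\big(\rho+\frac\theta{2x}\big)$ & $\rho x$\\
$\eta$ for $\beta<\beta_0$ & $\frac{1-x}x$ & $0$ & $(1-x)\big(\rho+\frac\theta{2x}\big)$ & $0$\\
$\eta$ for $\beta\ge\beta_0$ & -- & $1$ & -- & $0$\\\hline
\end{tabular}
\caption{\label{tab:rates}Rates when $X_{T-\beta}=x$, per pair of blocks for mergers and per block for moves. The terms with $\rho$ come from recombination and the term with $\theta$ from mutation. The process $\eta$ is used in Section~\ref{S:proof}; it has no blocks in $B$ from time $\beta_0$ on.}
\end{table}

\section{Results}\label{S:results}

Consider a Yule process with immigration. It starts with one line, each line splits at rate $\alpha$, and new lines immigrate at rate $\alpha\theta$. We stop it at $m:=\lfloor2\alpha\rfloor$ lines and sample $n$ of these uniformly without replacement. The stage with $k$ lines is called \emph{level} $k$. The step from level $i$ to level $i+1$ has \emph{Yule-time} $i$, the initial root has Yule-time $0$, and the leaves have Yule-time $m$.

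Branches are marked independently. A branch from Yule-time $i_1$ to Yule-time $i_2$ stays unmarked with probability
\begin{equation}\label{eq:p}
p_{i_1}^{i_2}:=\exp\Big(-\sum_{k=i_1+1}^{i_2}\varepsilon_k\Big),\qquad \varepsilon_k:=\frac{\varepsilon}{k+\theta}.
\end{equation}
Equivalently, each line of level $k$ is marked with probability $1-e^{-\varepsilon_k}$, independently over lines and levels. Let $\Upsilon$ be the partition of the sample in which two leaves share a block if and only if an unmarked path in the forest joins them.

Finally, let $\Upsilon\circ\mathcal C$ denote Kingman's coalescent started from $\Upsilon$, in which each pair of blocks merges at rate $1$. We write $d_{TV}$ for the total variation distance between the laws of two random variables. The following is Theorem~1 of \citet{HP}.

\begin{theorem}\label{T1}
The following statements hold as $\alpha\to\infty$, uniformly in $n\le K$, $0\le\gamma\le K$ and $0<\theta\le K$.
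\begin{enumerate}
\item At time $\beta_0$ we have $\PP[\xi^B_{\beta_0}=\emptyset]=1$ and
\begin{equation}\label{eq:T1}
d_{TV}\big(\xi^b_{\beta_0},\Upsilon\big)=\sO\Big(\frac1{(\log\alpha)^2}\Big).
\end{equation}
\item From time $\beta_0$ on we have
\begin{equation}\label{eq:T2}
\PP\big[\xi^B_\beta\ne\emptyset\text{ for some }\beta\ge\beta_0\big]=\sO\Big(\frac1{\alpha\log\alpha}\Big)
\end{equation}
and, on path space,
\begin{equation}\label{eq:T3}
d_{TV}\big(\xi^b_{\ge\beta_0},\Upsilon\circ\mathcal C\big)=\sO\Big(\frac1{(\log\alpha)^2}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item Our labelling of Yule-times is the one with which \citet[Section~3.3]{HP} compute the law of $\Upsilon$ for $n=2$. Their verbal definition would instead give the label $i+1$ to the step from $i$ to $i+1$ lines. For $\gamma>0$ the theorem can hold for only one of the two labellings. Indeed, for two leaves that merge at this step, the shift raises the probability of sharing a block from $(p_i^m)^2$ to $(p_{i+1}^m)^2$. The case $i=1$ has probability bounded away from zero, so the law of $\Upsilon$ changes at order $1/\log\alpha$.
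\item The proof is guided by the following picture, although it does not rely on it. At frequency $x$, the number of beneficial lines that will survive is roughly Poisson with mean $2\alpha x$. Weighting time $t$ by the probability that such a variable equals $k$ should therefore single out level $k$ of the Yule process.
\item Besides \eqref{eq:scale}, \eqref{eq:green} and basic stochastic calculus, we use only L\'evy's modulus of continuity for Brownian motion.
\end{enumerate}
\end{remark}

\section{Key Lemmata}\label{S:key}

The three lemmata below concern the frequency path alone. The first forces every line out of $B$ before a zero of $\mathcal X$ is reached. The second bounds the length of the sweep and the frequency of $B$ before it. The third bounds the probability that a line, traced back from time $T$, has already left $B$ at a time when the frequency is $x$.

\begin{lemma}\label{l:zero}
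Almost surely, $\int_r^t\frac{1-X_\tau}{X_\tau}\,d\tau=\infty$ for all $0\le r<t\le T$ with $X_r=0$.
\end{lemma}

\begin{lemma}\label{l:time}
We have $\EE[T-T_0]=\sO(\alpha^{-1/2})$ and $\EE\int_0^{T_0}X_t\,dt=\sO(\alpha^{-2})$.
\end{lemma}

\begin{lemma}\label{l:log}
For $0<x\le1$,
\[
q(x):=\EE_x\Big[1-\exp\Big(-\int_0^T(1-X_t)\Big(\rho+\frac\theta{2X_t}\Big)dt\Big)\Big]
\le2(1+\gamma+\theta)\,\frac{\log(1/x)}{\log\alpha}.
\]
\end{lemma}

\begin{remark}
Versions of Lemma~\ref{l:zero} are due to \citet{BES} and \citet{Taylor}; we give a direct pathwise proof. The estimates of Lemma~\ref{l:time} also occur in \citet{HP}, the first in a much sharper form, and the one-line bound on $u$ in its proof is theirs. Lemma~\ref{l:log} takes the place of their multiple integrals.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{l:zero}]
The martingale part of $\mathcal X$ is a Brownian motion $\widetilde W$ run with the clock $\int_0^tX_\tau(1-X_\tau)\,d\tau\le t$ \citep[Chapter~V, \S1]{RY}. By L\'evy's modulus of continuity \citep[Chapter~I, \S2]{RY}, there is an almost surely finite random $c$ such that
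\[
|\widetilde W_a-\widetilde W_{a'}|\le c\sqrt{\delta\log(1/\delta)}\qquad\text{whenever }a,a'\in[0,T]\text{ and }|a-a'|\le\delta\le1/e .
\]
Let $X_r=0$ and $0<h\le e^{-1}\wedge(T-r)$, and put $H:=h\vee\max_{[r,r+h]}X$. During $[r,r+h]$ the clock advances by at most $hH$, and $h^2\le hH\le h$. Hence
\[
H\le(1+\theta+\alpha)h+c\sqrt{2hH\log(1/h)}\le\tfrac12H+(1+\theta+\alpha+c^2)\,h\log(1/h).
\]
So $X_{r+h}$ is at most a finite random multiple of $h\log(1/h)$. The claim follows because $1/(h\log(1/h))$ is not integrable at $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:time}]
A time $t<T$ exceeds $T_0$ exactly if, from time $t$ on, $\mathcal X$ reaches $1$ before $0$. The Markov property and \eqref{eq:green} therefore give
\[
\EE[T-T_0]=\int_0^1G(x)u(x)\,dx,\qquad\EE\int_0^{T_0}X_t\,dt=\int_0^1xG(x)\big(1-u(x)\big)\,dx .
\]
By \eqref{eq:G}, the interval $[\frac12,1]$ contributes $\sO(\alpha^{-1/2})$ to the first integral. It then suffices to show $G(x)u(x)\le C/\sqrt{\alpha x}$ for $x\le\frac12$. If $\theta\ge\frac12$, this follows by inserting $(x/y)^\theta\le\sqrt{x/(y-x)}$ into \eqref{eq:green}. If $\theta<\frac12$, it follows from $G(x)\le2/(\alpha x)$ and, by \eqref{eq:scale},
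\[
u(x)\le1\wedge\frac{\int_0^xy^{-\theta}\,dy}{e^{-1}\int_0^{1/(2\alpha)}y^{-\theta}\,dy}=1\wedge e(2\alpha x)^{1-\theta}\le e\sqrt{2\alpha x}.
\]
For the second integral, note that $Le^{-2\alpha x}=-\alpha\theta e^{-2\alpha x}\le0$. Optional stopping gives $1-u(x)\le e^{-2\alpha x}$. Splitting at $\frac12$ and using \eqref{eq:G}, we find that the integral is at most $\alpha^{-2}+e^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:log}]
Denote the claimed bound by $f(x)$ and put $a:=\alpha^{-1/2}$. On $(0,a]$ we have $f\ge1$, so we may assume $x>a$. On $[a,1]$,
\[
-Lf(y)=\frac{2(1+\gamma+\theta)}{\log\alpha}\Big(\alpha+\frac{\theta-1}{2y}\Big)\ge\frac{(\gamma+\theta)\alpha}{\log\alpha}\ge\rho+\frac\theta{2y},
\]
since $1/y\le\sqrt\alpha\le\alpha$ and $\log\alpha\le2\sqrt\alpha$. Let $\sigma$ be the exit time from $(a,1)$. As $f(a)\ge1$ and $f(1)=0$, Dynkin's formula yields
\[
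f(x)\ge\PP_x[\sigma<T]+\EE_x\int_0^\sigma(1-X_t)\Big(\rho+\frac\theta{2X_t}\Big)dt\ge q(x).
\]
The last step uses $1-e^{-z}\le1$ on $\{\sigma<T\}$ and $1-e^{-z}\le z$ on $\{\sigma=T\}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:proof}

Step~1 shows that $B$ is empty at time $\beta_0$. Step~2 replaces $\xi$ by the simpler process $\eta$ of Table~\ref{tab:rates}. Step~3 expresses the law of $\Upsilon$ by a recursion over levels. Step~4 derives almost the same recursion for $\eta$ and compares the two.

\subsection{Step 1: No line stays in $B$ until time $\beta_0$}

\begin{proposition}\label{P:empty}
The process $\xi$ is well defined, and $\PP[\xi^B_{\beta_0}=\emptyset]=1$.
\end{proposition}

\begin{proof}
Construct $\xi$ jump by jump. There are at most $n-1$ mergers, and moves into $B$ have total rate at most $n\rho$, so jumps do not accumulate. The singularity at $x=1$ is irrelevant because $b$ is empty until the first jump. A line enters $B$ only at a time $t$ with $X_t>0$. By Lemma~\ref{l:zero} and $\theta>0$, its rate of leaving $B$ has infinite integral between $t$ and the last zero of $\mathcal X$ before $t$. It therefore leaves before reaching that zero. Hence $B$ is empty at every zero of $\mathcal X$, in particular at $T_0$.
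\end{proof}

\subsection{Step 2: Approximation of $\xi$ by $\eta$}

Given $\mathcal X$, let $\eta$ start in $s_*$ and have the rates in Table~\ref{tab:rates}. As in Step~1, $\eta^B_{\beta_0}=\emptyset$ almost surely. From then on, $\eta^b$ is Kingman's coalescent.

\begin{proposition}\label{P:couple}
There is a coupling with $\PP[\xi_\beta\ne\eta_\beta\text{ for some }\beta\ge0]=\sO\big((\log\alpha)^{-2}\big)$.
\end{proposition}

\begin{proof}
No rate of $\eta$ exceeds the corresponding rate of $\xi$. So we can let the two processes agree until the first event produced by the excess rates. The probability of such an event is at most the expected integral of the total excess rate along the path of $\eta$.

Let $J_t$ be the number of blocks of $\eta_{T-t}$ in $b$. The excess rate vanishes for $t<0$. Since $\frac1x-\frac{1-x}x=1$ and $\frac1{1-x}=1+\frac x{1-x}$, for $0<t<T$ it is at most
\[
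n^2\,\mathbf 1_{\{t>T_0\}}+nJ_tX_t\Big(\rho+\frac1{1-X_t}\Big).
\]
The line of each sampled individual leaves $B$ at the rate in Table~\ref{tab:rates}, whatever mergers occur. Thus
\[
\EE[J_t\mid\mathcal X]\le n\Big(1-\exp\Big(-\int_t^T(1-X_r)\Big(\rho+\frac\theta{2X_r}\Big)dr\Big)\Big).
\]
By the Markov property of $\mathcal X$ at time $t$ and by \eqref{eq:green}, the coupling fails with probability at most
\[
n^2\,\EE[T-T_0]+n^2\int_0^1xG(x)\Big(\rho+\frac1{1-x}\Big)q(x)\,dx .
\]
The first term is $\sO(\alpha^{-1/2})$ by Lemma~\ref{l:time}. By \eqref{eq:G} and Lemma~\ref{l:log}, the second is at most
\[
\frac C{\log\alpha}\int_0^1\frac{\log(1/x)}{1-x}\Big(\varepsilon+\sqrt{\frac2{\alpha(1-x)}}\,\Big)dx
\le C\,\frac{\varepsilon+\alpha^{-1/2}}{\log\alpha}=\sO\Big(\frac1{(\log\alpha)^2}\Big).\qedhere
\]
\end{proof}

\subsection{Step 3: A recursion for $\Upsilon$}

We define two Markov generators, acting on functions $g:S_n\to\mathbb R$. Blocks in $b$ do not change under either of them.
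\begin{itemize}
\item Under $A$, each pair of blocks in $B$ merges at rate $1$, and each block in $B$ moves to $b$ at rate $\theta/2$.
\item Under $R$, each block in $B$ moves to $b$ at rate $1$.
\end{itemize}
For $k\ge1$ put
\[
M_k:=I+\frac2{k(k-1+\theta)}\,A,\qquad U_k:=e^{\varepsilon_kR}.
\]
Fix a set $D$ of partitions of $\{1,\dots,n\}$, and define functions $y_k$ on $S_n$ by
\begin{equation}\label{eq:yule}
y_0(s):=\mathbf 1_{\{s^B=\emptyset,\ s^b\in D\}},\qquad y_k:=U_kM_k\,y_{k-1}.
\end{equation}
We write $\|\cdot\|$ for the maximum norm and its operator norm, and $\|g\|_k:=\max_{|s|\le k}|g(s)|$. Thus $\|g\|_k=\|g\|$ for $k\ge n$.

\begin{proposition}\label{P:yule}
We have $\PP[\Upsilon\in D]=y_m(s_*)$. Moreover, for all $k\ge1$ and all $g$,
\begin{equation}\label{eq:contract}
\|U_kM_k\,g\|_k\le\|g\|_{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
Number the lines of each level uniformly at random, independently between levels, and regard the initial line as an immigrant. The maps that send the lines of level $k$ to their parents are then independent for different $k$. At level $k$, the probabilities that a given pair has a common parent and that a given line has just immigrated are, respectively,
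\[
\frac{k-1}{k-1+\theta}\binom k2^{-1}=\frac2{k(k-1+\theta)}
\qquad\text{and}\qquad
\frac\theta{k-1+\theta}\cdot\frac1k=\frac2{k(k-1+\theta)}\cdot\frac\theta2 .
\]
All these events exclude one another.

Now trace the sample from level $m$ downward. Merge two blocks in $B$ when their lines meet, and move a block to $b$ when it meets a mark or the root of its tree. The final partition is $\Upsilon$. On states with $|s|\le k$, the marks of level $k$ act by the transition matrix $U_k$, and the following step to level $k-1$ acts by $M_k$. This proves the first claim.

If $|s|=j\le k$, the off-diagonal entries in row $s$ of $M_k$ sum to $\frac{j(j-1+\theta)}{k(k-1+\theta)}\le1$, with equality for $j=k$. Each transition lowers $|s|$ by one, so this row is a probability vector on $\{s':|s'|\le k-1\}$. Since $U_k$ is stochastic and never increases $|s|$, \eqref{eq:contract} follows.
\end{proof}

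\subsection{Step 4: A recursion for $\eta$}

Before time $\beta_0$, the generator of $\eta$ at frequency $x$ is
\[
Q(x):=(1-x)\Big(\frac1xA+\rho R\Big).
\]
Let $t\le T$ with $X_t>0$. Given $\mathcal X$, start a chain in state $s$ at time $t$ and run it backward in time, with generator $Q(X_r)$ at time $r$, until $B$ is empty. By Lemma~\ref{l:zero}, this happens before the chain reaches a zero of $\mathcal X$. Let $\Phi_t(s)$ be the conditional probability, given $\mathcal X$, that the final partition lies in $D$. With $\varphi:=\EE[\Phi_T]$ we have
\[
\PP[\eta^b_{\beta_0}\in D]=\varphi(s_*).
\]
Let $N$ be Poisson with mean $2\alpha$. For $k\ge0$ define the weights $\pi_k$ and the functions $v_k$ on $S_n$ by
\[
\pi_k(x):=e^{-2\alpha x}\frac{(2\alpha x)^k}{k!},\qquad
v_k:=\alpha(k+\theta)\,\EE\int_0^T(1-X_t)\,\pi_k(X_t)\,\Phi_t\,dt .
\]

\begin{proposition}\label{P:rec}
We have $0\le v_k\le\PP[N>k]$ for $k\ge0$, and $\|v_0-y_0\|_0\le\PP[N=0]$. For $k\ge1$,
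\begin{equation}\label{eq:rec}
(I-\varepsilon_kR)\,v_k=M_k\,v_{k-1}-\PP[N=k]\,\varphi .
\end{equation}
\end{proposition}

\begin{proof}
Put $\pi_k:=0$ for $k<0$. From $\pi_k'=2\alpha(\pi_{k-1}-\pi_k)$ and $2\alpha x\,\pi_{k-1}=k\pi_k$ we get
\begin{equation}\label{eq:poisson}
L\pi_k=\alpha(k-1+\theta)\,\pi_{k-1}-\alpha(k+\theta)\,\pi_k .
\end{equation}
For $k\ge1$ we also have $\pi_k/x=2\alpha\pi_{k-1}/k$, and therefore
\begin{equation}\label{eq:key}
(L\pi_k)\,I+\frac{\pi_k}x\,A+\rho\,\pi_kR=\alpha(k-1+\theta)\,\pi_{k-1}\,M_k-\alpha(k+\theta)\,\pi_k\,(I-\varepsilon_kR).
\end{equation}

Let $w_k$ be defined like $v_k$, with $1$ in place of $\Phi_t$, and let $w_{-1}:=0$. Dynkin's formula and \eqref{eq:poisson} give
\[
w_{k-1}-w_k=\pi_k(1)-\pi_k(0)=\PP[N=k]-\mathbf 1_{\{k=0\}},
\]
so $w_k=\PP[N>k]$. The first two claims follow, because $0\le\Phi_t\le1$, and $\Phi_t(s)=y_0(s)$ if $|s|=0$.

For \eqref{eq:rec} we apply It\^o's formula to $\pi_k(X_t)\Phi_t$, after truncating the singular rate. For $\delta>0$ let $\Phi^\delta$ solve the Kolmogorov equation
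\[
\frac d{dt}\Phi^\delta_t=(1-X_t)\Big(\frac1{X_t\vee\delta}A+\rho R\Big)\Phi_t^\delta,\qquad\Phi_0^\delta=y_0 .
\]
Then $\Phi_t^\delta(s)$ is the conditional mean of $y_0$, given $\mathcal X$, after running the chain with truncated rates from state $s$ at time $t$ back to time $0$. Thus $\Phi^\delta$ is adapted and continuously differentiable, with entries in $[0,1]$. If $X_t>0$, the untruncated chain empties $B$ during a time interval on which $\mathcal X$ has a positive minimum. The two chains can be coupled to agree whenever this minimum exceeds $\delta$. Hence $\Phi^\delta_t\to\Phi_t$ as $\delta\to0$.

Let $k\ge1$, so that $\pi_k(X_0)=0$ and $\pi_k(X_T)=\PP[N=k]$. It\^o's formula gives
\[
\PP[N=k]\;\EE[\Phi^\delta_T]=\EE\int_0^T(1-X_t)\Big(L\pi_k(X_t)\,I+\frac{\pi_k(X_t)}{X_t\vee\delta}\,A+\rho\,\pi_k(X_t)R\Big)\Phi^\delta_t\,dt .
\]
Here the stochastic integral has mean zero, since its integrand is bounded and $\EE[T]<\infty$. The function $\pi_k(x)/x$ is bounded and $X_t>0$ for almost all $t$, so we may let $\delta\to0$ by dominated convergence. By \eqref{eq:key}, the limit reads $\PP[N=k]\,\varphi=M_kv_{k-1}-(I-\varepsilon_kR)v_k$.
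\end{proof}

The recursions \eqref{eq:yule} and \eqref{eq:rec} differ in two ways. The matrix $U_k$ inverts $I-\varepsilon_kR$ only up to order $\varepsilon_k^2$, and \eqref{eq:rec} has an extra term, which is concentrated near $k=2\alpha$.

\begin{proposition}\label{P:compare}
We have $d_{TV}(\eta^b_{\beta_0},\Upsilon)=\sO(\varepsilon^2+\alpha^{-1/3})$.
\end{proposition}

\begin{proof}
It suffices to bound $\|\varphi-y_m\|$ uniformly in $D$. Put $\ell:=\lfloor2\alpha-\alpha^{2/3}\rfloor$, so that $n\le\ell\le m$ for large $\alpha$. We estimate the three terms in
\[
\|\varphi-y_m\|\le\|\varphi-v_\ell\|+\|v_\ell-y_\ell\|+\|y_\ell-y_m\| .
\]
Since $N$ has variance $2\alpha$,
\begin{equation}\label{eq:N}
\PP[N\le\ell]\le2\alpha^{-1/3},\qquad\sum_{k\ge\ell}\PP[N>k]=\EE[(N-\ell)^+]\le C\alpha^{2/3}.
\end{equation}
Since $\|A\|$ and $\|R\|$ are bounded,
\begin{equation}\label{eq:late}
\|M_k-I\|+\|\varepsilon_kR\|+\|U_k-I\|\le C/\alpha\qquad\text{for }k>\ell .
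\end{equation}

For the first term, sum \eqref{eq:rec} over $k>\ell$. As $v_k\to0$, the sum telescopes to
\[
\PP[N>\ell]\,\varphi-v_\ell=\sum_{k>\ell}\big((M_k-I)v_{k-1}+\varepsilon_kRv_k\big).
\]
Now $\|\varphi\|\le1$ and $\|v_k\|\le\PP[N>k]$, so \eqref{eq:N} and \eqref{eq:late} give $\|\varphi-v_\ell\|\le C\alpha^{-1/3}$.

For the second term, note that
\[
U_k(I-\varepsilon_kR)-I=-\int_0^{\varepsilon_k}aR^2e^{aR}\,da
\]
has norm at most $C\varepsilon^2/k^2$. Multiplying \eqref{eq:rec} by $U_k$ thus gives $\|v_k-U_kM_kv_{k-1}\|\le C\varepsilon^2/k^2+\PP[N=k]$. By \eqref{eq:yule} and \eqref{eq:contract},
\[
\|v_k-y_k\|_k\le\|v_{k-1}-y_{k-1}\|_{k-1}+C\varepsilon^2/k^2+\PP[N=k].
\]
We start from $\|v_0-y_0\|_0\le\PP[N=0]$ and sum over $1\le k\le\ell$. This yields
\[
\|v_\ell-y_\ell\|\le C\varepsilon^2+\PP[N\le\ell]\le C\varepsilon^2+2\alpha^{-1/3}.
\]

For the third term, \eqref{eq:contract} shows that $\|y_k\|\le1$ for $k\ge n$. By \eqref{eq:late}, $\|y_k-y_{k-1}\|\le C/\alpha$ for $k>\ell$. Hence $\|y_\ell-y_m\|\le C(m-\ell)/\alpha\le C\alpha^{-1/3}$.
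\end{proof}

\subsection{Conclusion}

Proposition~\ref{P:empty} is the first assertion of Theorem~\ref{T1}. Propositions~\ref{P:couple} and~\ref{P:compare} together give \eqref{eq:T1}.

Since $B$ is empty at time $\beta_0$, the event in \eqref{eq:T2} requires a move from $b$ to $B$ at some time $t\in[0,T_0]$. By Lemma~\ref{l:time}, its probability is at most
\[
n\rho\;\EE\int_0^{T_0}X_t\,dt=\sO\Big(\frac1{\alpha\log\alpha}\Big).
\]

Finally, $\eta^b_{\ge\beta_0}$ and $\Upsilon\circ\mathcal C$ are Kingman coalescents started from $\eta^b_{\beta_0}$ and $\Upsilon$. They can be coupled to agree forever whenever their initial states agree. Therefore
\[
d_{TV}\big(\xi^b_{\ge\beta_0},\Upsilon\circ\mathcal C\big)\le\PP[\xi_\beta\ne\eta_\beta\text{ for some }\beta\ge0]+d_{TV}\big(\eta^b_{\beta_0},\Upsilon\big)=\sO\Big(\frac1{(\log\alpha)^2}\Big),
\]
which is \eqref{eq:T3}. This completes the proof of Theorem~\ref{T1}.\qed

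\end{document}
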